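\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

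\title[Planar Phase Diagram for Disjoint Shapes]{The Planar Phase Diagram for the Perimeter-Regularized Wasserstein Distance Between Disjoint Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the global minimizers of
\[
\inf\Big\{P(E)+\lambda W_1(E,F)\colon E,F\subset\RR^2,\ |E\cap F|=0,\ |E|=|F|=1\Big\},
\]
the planar bilayer model of Peletier and R\"oger, for every $\lambda>0$. The set $E$ is always connected, and it is either simply connected or a concentric annulus. It is a disk if and only if $\lambda\leq\pi(5+\sqrt2)/2$. Past this threshold, and before annuli appear, no minimizer is radially symmetric. This addresses, in the plane and for the linear cost, a question of Novack, Topaloglu, and Venkatraman.
\end{abstract}

\maketitle

\section{Introduction}

Surface tension makes a shape round, while the need to carry its mass outside of it makes it thin. Peletier and R\"oger \cite{PR} derived a model for lipid aggregates from these two effects. After rescaling, their planar model is the problem
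\begin{equation}\label{problem}
\inf\Big\{P(E)+\lambda W_1(E,F)\colon E,F\subset\RR^2,\ |E\cap F|=0,\ |E|=|F|=1\Big\}.
\end{equation}
Here $P$ is the perimeter, $W_1(E,F)$ is the $1$-Wasserstein distance between the restrictions of Lebesgue measure to $E$ and $F$, and $\lambda>0$. The sets $E$ and $F$ are occupied by the tails and the heads of the lipids, and $\lambda$ plays the role of their total mass.

Minimizers of \eqref{problem} exist by work of Buttazzo, Carlier, and Laborde \cite{BCL}. After a partial result of Xia and Zhou \cite{XZ}, existence in all dimensions and for all distances $W_p$ was proved by Novack, Topaloglu, and Venkatraman \cite{NTV} and by Candau-Tilh and Goldman \cite{CG}. The authors of \cite{NTV} ask for a characterization of the minimizers for arbitrary $\lambda$ in dimension greater than one. They also point to a strict binding inequality, which they leave open. Earlier work describes the two ends of the parameter range. Balls are optimal when $\lambda$ is below a non-explicit constant \cite{CG}. As $\lambda\to\infty$, sets of low energy concentrate on closed curves and the energy reduces to that of the elastica \cite{PR}; see \cite{LPR} for three dimensions. In between, neither term dominates. We prove the following theorem, in which
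\[
\lambda_*:=\frac{\pi(5+\sqrt2)}{2}=10.075\ldots
\]

\begin{theorem}[Phase diagram]\label{main}
Let $\lambda>0$ and let $(E,F)$ be a minimizing pair for \eqref{problem}. Then $E$ is connected. Either it is simply connected, or it is an annulus bounded by two concentric circles whose radii depend only on $\lambda$. Moreover:
\begin{enumerate}[(i)]
\item If $\lambda\leq\lambda_*$, then $E$ is a disk. If $\lambda>\lambda_*$, the disk is not even a local minimizer.
\item If $\lambda_*<\lambda\leq24$, then $E$ is simply connected and is not radially symmetric.
\item If $\lambda\geq400$, then $E$ is an annulus.
\end{enumerate}
\end{theorem}

In the language of the model, the round micelle is the ground state up to an explicit critical mass. It then loses its symmetry without splitting, and the only ground state that can enclose a cavity is the round vesicle. The theorem also yields the binding inequality (Corollary \ref{cor}).

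The proof rests on Kantorovich duality, which was used in \cite{CG} to compare nearly spherical sets with the ball. We combine test functions by lattice operations. This bounds the energy from below by a sum over the boundary curves of $E$, however close these are to one another. Each curve is then compared with an auxiliary closed curve. The comparison gains length and pays a squared displacement, much as in a step of the Almgren--Taylor--Wang scheme \cite{ATW}. Since the auxiliary curve is allowed to cross itself, we can construct it by filtering Fourier coefficients, in the spirit of Hurwitz \cite{Hur}. The resulting estimate holds for all Jordan domains and is exact to second order at the disk.

It is instructive to compare \eqref{problem} with other nonlocal isoperimetric problems.
\begin{itemize}
\item In the planar liquid drop model the disk stops being a global minimizer before it becomes unstable, and large masses split \cite{KM}; see \cite{Gam} for a recent sharp threshold. For \eqref{problem}, the disk is globally optimal exactly up to its instability, and splitting never occurs.
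\item Non-radial minimizers are known for a dipolar repulsion \cite{MS} and for certain compactly supported kernels \cite{Peg}. Here symmetry breaking begins at an explicit value of the parameter.
\item The ball maximizes the transport term \cite{BCT,CGM}. Part (i) of Theorem \ref{main} gives the best constant in a reverse estimate, which bounds the transport deficit by the perimeter deficit.
\end{itemize}

Some questions remain. We do not determine the shape of the non-radial minimizers. We also do not prove that the passage from simply connected sets to annuli happens at a single value of $\lambda$; the constant $400$ is not optimized. Our arguments use both the planar setting and the linear cost.

\section{Notation and Preliminaries}

We write $\W(E):=\inf\{W_1(E,F)\colon|F|=|E|,\ |E\cap F|=0\}$, so that $\W(tE)=t^3\W(E)$. After a dilation by $\sqrt\lambda$, problem \eqref{problem} becomes
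\[
e(\lambda):=\min\{\G(E)\colon|E|=\lambda\},\qquad\G(E):=P(E)+\W(E).
\]
It is convenient to use the normalized area, perimeter, and excess energy
\[
s(E):=\frac{|E|}{\pi},\qquad\rho(E):=\frac{P(E)}{2\pi},\qquad\E(E):=\frac{\G(E)-2|E|}{2\pi},
\]
and the constants $S_*:=(5+\sqrt2)/2$ and $c_0:=\frac23(\sqrt2-1)=0.276142\ldots$. All decimal bounds below are evaluations of explicit formulas.

A \emph{Jordan domain} is the bounded open set enclosed by a piecewise $C^1$ simple closed curve. For functions on $\RR/2\pi\mathbb Z$, we denote the mean by $\langle\cdot\rangle$ and the quadratic mean by $\|\cdot\|$. If $\Gamma\colon\RR/2\pi\mathbb Z\to\mathbb C$ is a Lipschitz curve with winding number $N_\Gamma$ and Fourier coefficients $\Gamma_j$, we set
\[
\rho(\Gamma):=\langle|\Gamma'|\rangle,\qquad s(\Gamma):=\frac1\pi\int N_\Gamma=\sum_jj|\Gamma_j|^2.
\]
The \emph{standard parametrization} $\gamma(u)=\sum c_je^{iju}$ of the boundary of a Jordan domain $A$ is counterclockwise and has constant speed $\rho(A)$. We translate $A$ so that $\langle\gamma\rangle=0$, and all Fourier sums run over $j\neq0$.

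We use the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}[(i)]
\item \textup{\cite[Theorem 1.1 and Section 3]{NTV}, \cite[Theorem 1.1]{CG}} The minimum $e(\lambda)$ is attained. Up to a null set, each minimizer is a bounded open set whose boundary consists of finitely many disjoint $C^1$ Jordan curves.
\item \textup{\cite[Proposition 2.2]{CG}} If $E$ and $E'$ are disjoint, then $\W(E\cup E')\geq\W(E)+\W(E')$, with equality if they are far enough apart.
\item \textup{\cite{CGM}} If $E$ is bounded, then
\begin{equation}\label{dual}
\W(E)=\sup\Big\{\int_E\phi-\int_{E^c}\phi\colon\phi\geq0\text{ is integrable and $1$-Lipschitz}\Big\}.
\end{equation}
\item \textup{\cite{SzN,Har}} If $A$ is a Jordan domain with $\rho=\rho(A)$, then
\begin{align*}
|\{x\notin A\colon\dist(x,\partial A)<t\}|&\leq2\pi\rho t+\pi t^2\quad\text{for }t>0,\\
|\{x\in A\colon\dist(x,\partial A)<t\}|&\leq2\pi\rho t-\pi t^2\quad\text{for }0<t\leq\rho.
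\end{align*}
\end{enumerate}
\end{theorem}

The duality in \cite{CGM} is stated for pairs $(\varphi,\psi)$ with $\psi\leq0$ and $\varphi(x)+\psi(y)\leq|x-y|$. One obtains \eqref{dual} by taking $\phi(y)=\sup_x(\varphi(x)-|x-y|)_+$. The last bound in (iv) is classical up to the inradius, and beyond it the left side is constant.

The quantity in \eqref{dual} equals $\int_0^\infty(2|E\cap\{\phi>t\}|-|\{\phi>t\}|)\,dt$. Replacing $\phi$ by $(\phi-t)_+$ for a suitable $t$, we may therefore require $|\{\phi>0\}|\leq2|E|$. Hence the supremum can be restricted to functions with
\begin{equation}\label{sup}
\phi\leq\sqrt{2s(E)}.
\end{equation}

\begin{definition}
For $k>0$ and a bounded set $A$ of finite perimeter, let
\[
\D_k(A):=\inf\Big\{\int|\phi-2k\one_A|\colon\phi\text{ is $1$-Lipschitz},\ 0\leq\phi\leq2k\Big\},\qquad J_k(A):=\rho(A)-\frac{\D_k(A)}{2\pi}.
\]
\end{definition}

\begin{lemma}[Splitting over boundary curves]\label{split}
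Let $E$ be a bounded open set whose boundary consists of the disjoint boundaries of Jordan domains $A_1,\dots,A_N$. Then for every $k>0$,
\[
\E(E)\geq\sum_{i=1}^NJ_k(A_i)-(1-k)s(E).
\]
\end{lemma}

\begin{proof}
By \eqref{dual}, $\W(E)\geq2k|E|-\D_k(E)$. Given test functions $\phi_1$, $\phi_2$ for two sets, we test their union with $\max\{\phi_1,\phi_2\}$ and their difference with $\min\{\phi_1,2k-\phi_2\}$. This shows that $\D_k$ is subadditive under both operations. Up to a null set, $E$ is built from the $A_i$ by unions and differences, each $A_i$ being used once. Thus $\D_k(E)\leq\sum\D_k(A_i)$.
\end{proof}

The next lemma is our main tool.

\begin{lemma}[Comparison with a closed curve]\label{compare}
Let $\gamma$ be a counterclockwise Lipschitz parametrization of the boundary of a Jordan domain $A$. Let $\Gamma$ be a closed Lipschitz curve, and set
\[
\cR:=\Big\langle|\gamma-\Gamma|^2\,\frac{2|\gamma'|+|\Gamma'|}{3}\Big\rangle.
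\]
\begin{enumerate}[(i)]
\item For every $k>0$, we have $\frac1{2\pi}\D_k(A)\leq k^2\max\{\rho(\Gamma),k\}+\cR$.
\item Let $0<\ell\leq h$ and $2k=h+\ell$. Then
\begin{equation}\label{signed}
\frac{\D_k(A)}{2\pi}\leq\frac{h^2+\ell^2}{2}\rho(\Gamma)-\frac{h^3-\ell^3}{6}+\frac{h-\ell}{2}\big(s(A)-s(\Gamma)\big)+\cR
\end{equation}
in each of the following cases.
\begin{enumerate}[(a)]
\item $\Gamma$ bounds a Jordan domain counterclockwise, and $h\leq\rho(\Gamma)$.
\item $\Gamma$ is $C^1$, $\rho(\Gamma)^2\leq s(\Gamma)+\Delta$ for some $0\leq\Delta<s(\Gamma)$, and
\[
h<\rho_0,\quad e_0(2h-\ell+e_0)<\ell^2,\quad\text{where }\rho_0:=\sqrt{s(\Gamma)-\frac{\Delta^2}{s(\Gamma)}},\quad e_0:=\frac{\Delta}{2\rho_0}.
\]
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h+\ell=2k$, and let $\phi$ be a compactly supported test function equal to $\ell$ on $\Gamma$. The function $\one_A-N_\Gamma$ is the degree of the homotopy $H(t,u)=\Gamma(u)+t(\gamma(u)-\Gamma(u))$, $0\leq t\leq1$. We have
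\[
|\phi\circ H-\ell|\leq t|\gamma-\Gamma|,\qquad|\det DH|\leq|\gamma-\Gamma|\big(t|\gamma'|+(1-t)|\Gamma'|\big).
\]
The area formula gives $2\int(\one_A-N_\Gamma)(\ell-\phi)\leq2\pi\cR$. Since $|\phi-2k\one_A|=\phi+\one_A(2k-2\phi)$, it follows that
\begin{equation}\label{sweep}
\D_k(A)\leq\int\big[\phi+N_\Gamma(2k-2\phi)\big]+\pi(h-\ell)\big(s(A)-s(\Gamma)\big)+2\pi\cR.
\end{equation}

Let $\delta:=\dist(\cdot,\Gamma)$. For (i), take $h=\ell=k$. Let $\phi=k+\min\{\delta,k\}$ on $\{N_\Gamma\geq1\}$ and $\phi=(k-\delta)_+$ elsewhere. The integrand in \eqref{sweep} is then at most $(k-\delta)_+$, so it suffices to show that
\[
|\{\delta<t\}|\leq4\pi t\max\{\rho(\Gamma),t\}\quad\text{for all }t>0.
\]
If $\Gamma$ lies in a disk of radius $t$, the left side is at most $4\pi t^2$. Otherwise, whenever $\delta(x)<t$, the curve $\Gamma$ meets the circle $\partial B(x,t)$ at least twice. By Poincar\'e's formula \cite{San}, the integral in $x$ of the number of intersections is $8\pi t\rho(\Gamma)$. This proves (i).

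In case (a), let $K$ be the domain bounded by $\Gamma$, and take
\begin{equation}\label{phiK}
\phi=\ell+\min\{\delta,h\}\ \text{ in }K,\qquad\phi=(\ell-\delta)_+\ \text{ outside }K.
\end{equation}
The integral in \eqref{sweep} equals $\int_0^h|\{\delta<t\}\cap K|\,dt+\int_0^\ell|\{\delta<t\}\setminus K|\,dt$, and Theorem \ref{known}(iv) gives \eqref{signed}. Case (b), in which $\Gamma$ may have small loops, is proved in Appendix \ref{app:loops}.
\end{proof}

Next we introduce the profile against which every boundary curve is measured. With $d=d(\rho):=\rho-\sqrt{\rho^2-k^2}$, set
\[
f_k(\rho):=\begin{cases}\rho-k\rho^2+c_0\rho^3&\text{if }\rho\leq\sqrt2k,\\[2pt](1-k^2)\rho+\frac12k^2d-\frac16d^3&\text{if }\rho\geq\sqrt2k.\end{cases}
\]
This function is $C^1$. On its second branch, $f_k'=1-k^2-d^2$ and $d(2\rho-d)=k^2$. In particular $d\geq k^2/(2\rho)$, and $\rho\,d(\rho)$ is decreasing. If $0.95\leq k<1$, then $f_k'$ is strictly increasing on $[5/4,\infty)$ and vanishes at a point $r_*$, where
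\begin{equation}\label{rstar}
r_*=\frac1{2\sqrt{1-k^2}},\qquad d(r_*)=\frac1{2r_*},\qquad f_k(r_*)=\frac1{2r_*}-\frac1{12r_*^3}.
\end{equation}

\begin{lemma}[Dilation estimate]\label{dilation}
For $k>0$ and every Jordan domain $A$, with $\rho=\rho(A)$ and $s=s(A)$,
\[
J_k(A)\geq f_k(\rho)+\frac{\min\{k^4,\rho^4/4\}}{8\rho^3}\,(\rho^2-s).
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho\geq\sqrt2k$. We apply Lemma \ref{compare}(ii)(a) to the standard parametrization, with
\[
\Gamma=\beta\gamma,\qquad\beta=1-\frac d{2\rho},\qquad h=k+\frac d2,\qquad\ell=k-\frac d2.
\]
Since $\|\gamma\|\leq\rho$, we have $\cR\leq\frac13(1-\beta)^2(2+\beta)\rho^3$. Then \eqref{signed} simplifies to
\[
\frac{\D_k(A)}{2\pi}\leq\rho-f_k(\rho)-\frac d2(1-\beta^2)(\rho^2-s).
\]
Finally, $\frac d2(1-\beta^2)\geq\frac{d^2(2\rho-d)}{4\rho^2}\geq\frac{k^4}{8\rho^3}$. If $\rho<\sqrt2k$, we use this result for $k'=\rho/\sqrt2$, together with $\D_k(A)\leq\D_{k'}(A)+2(k-k')|A|$ and $s\leq\rho^2$.
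\end{proof}

Since $f_1>0$, every set as in Lemma \ref{split} has $\E(E)\geq0$. Applying this to all dilates of $E$, we obtain
\begin{equation}\label{interp}
P(E)\W(E)\geq|E|^2.
\end{equation}

Far from the disk, smoothing the boundary gains more than dilating it.

\begin{lemma}[Smoothing estimate]\label{smoothing}
Let $0<k\leq1$, and let $A$ be a Jordan domain with $\rho=\rho(A)\geq3/2$. Put $\alpha=s(A)/\rho^2$, $q=k^2/(2\rho^2)$, and $m(q)=\min\{\frac1{1+3q},\frac{6/5}{1+8q}\}$. Then
\[
J_k(A)\geq\min\Big\{\frac14,\ (1-k^2)\rho+\frac{k^4}{4\rho}\big(1+m(q)(1-\alpha^2)\big)\Big\}.
\]
\end{lemma}

\begin{proof}
For the standard parametrization let $T_j=jc_j/\rho$ and $\tau_j=|T_j|^2$, so that $\sum\tau_j=1$ and $\sum\tau_j/j=\alpha$. Put $v=\tau_2+\tau_{-2}$ and $w=\sum_{|j|\geq3}\tau_j$. As the speed is constant, $\sum T_{j+2}\overline{T_j}=0$. Isolating the term $T_1\overline{T_{-1}}$ and using the Cauchy--Schwarz inequality, we find $\tau_1\tau_{-1}\leq w$. Hence
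\[
(1-v-w)^2-4w\leq(\tau_1-\tau_{-1})^2\leq\Big(\alpha+\frac v2+\frac w3\Big)^2,
\]
and expanding both sides gives
\begin{equation}\label{speed}
1-\alpha^2\leq3v+\tfrac{20}3w.
\end{equation}

Let $\eps=q/(1-q)$ and $\Gamma_j=c_j/(1+\eps j^2)$. Then $\Gamma$ is the convolution of $\gamma$ with a probability density. So $|\Gamma'|\leq\rho$, and
\[
\cR\leq\rho\|\gamma-\Gamma\|^2=\eps\rho^3\sum\frac{\eps j^2\tau_j}{(1+\eps j^2)^2}.
\]
We apply Lemma \ref{compare}(i). If $\rho(\Gamma)<k$, we use $\cR\leq\eps\rho^3/4\leq9\rho/56$ and get $J_k(A)\geq\frac{47}{56}\rho-1>\frac14$. Otherwise we use $\rho(\Gamma)\leq\frac y2+\frac{\|\Gamma'\|^2}{2y}$ with $y=(1-q)\rho$, which gives
\[
\frac{\D_k(A)}{2\pi}\leq\frac{k^2\rho}2\Big(1-q+\sum\frac{\tau_j}{1+(j^2-1)q}\Big)\leq k^2\rho-\frac{k^4}{4\rho}\Big(1+\frac{3v}{1+3q}+\frac{8w}{1+8q}\Big).
\]
The claim now follows from \eqref{speed}.
\end{proof}

We turn to upper bounds. Disks, strips, and rings were already used as competitors in \cite[Section 2]{PR}.

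\begin{lemma}[Competitors]\label{competitors}\
\begin{enumerate}[(i)]
\item The unit disk satisfies $\W(B(0,1))=2\pi c_0$.
\item Let $S\geq8k^2$, $z=S/(4k)$, and $r_\pm=\sqrt{(z\pm k)^2+k^2}$. The annulus $R_{S,k}:=\{r_-<|x|<r_+\}$ has area $\pi S$, and
\[
\E(R_{S,k})=f_k(r_-)+f_k(r_+)-(1-k)S.
\]
\item If $E$ is a minimizer with $S=s(E)\geq1$, then $\E(E)\leq c_0$ and $\E(E)\leq2.21/\max\{S,8\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), move the disk radially onto $\{1<|x|<\sqrt2\}$ and test \eqref{dual} with $(\sqrt2-|x|)_+$. For (ii), move $\{z<|x|<r_+\}$ radially onto $\{r_+<|x|<z+2k\}$, and $\{r_-<|x|<z\}$ onto $\{z-2k<|x|<r_-\}$. The function $\phi=(2k-||x|-z|)_+$ decreases at unit rate along these motions, so both the transport and $\phi$ are optimal. Moreover, $\phi=\min\{\phi_+,\phi_-\}$, where
\begin{equation}\label{phipm}
\phi_\pm(x):=\min\big\{2k,\big(2k\pm(z-|x|)\big)_+\big\}.
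\end{equation}
The formula for $\E$ follows from the direct computation
\begin{equation}\label{phipm2}
\begin{aligned}
\int|\phi_+-2k\one_{B(0,r_+)}|&=2\pi\big(r_+-f_k(r_+)\big),\\
\int|\phi_--2k\one_{B(0,r_-)^c}|&=2\pi\big(r_--f_k(r_-)\big).
\end{aligned}
\end{equation}

For (iii), consider the $1$-neighborhood of a segment, and move its mass along the normals. The straight part contributes nothing to $\E$, and the two half-disks contribute $c_0<2.21/8$. When $S\geq8$ we also use $R_{S,1}$. For $k=1$ and $y=\sqrt{\rho^2-1}\geq1$, we have $f_1(\rho)\leq y/(4y^2+1.12)$. Indeed, since $y=(1-d^2)/(2d)$, this reduces to $3.88d^2-d^4\leq0.64$, which holds for $d\leq\sqrt2-1$. Taking $y=z\pm1$ gives
\[
S\,\E(R_{S,1})\leq\frac{2z^2(z^2-0.72)}{z^4-1.44z^2+1.6384}\leq2.21.
\]
The last inequality is quadratic in $z^2$, with negative discriminant.
\end{proof}

The last preliminary result is a coarse relative of the theorem of Pestov and Ionin \cite{PI}. It is proved in Appendix \ref{app:chord}.

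\begin{lemma}[Short chords]\label{chord}
Let $A$ be a Jordan domain with $C^1$ boundary and inradius $r$, and let $0<l_0\leq P(A)/2$. Then $\partial A$ contains an arc with length in $[l_0,2l_0]$ whose endpoints are at distance at most $2r$.
\end{lemma}

\section{A Sharp Inequality for Jordan Domains}

\begin{proposition}\label{sharp}
Let $A$ be a Jordan domain with $C^1$ boundary, $|A|=\pi$, and $\rho=\rho(A)$. Then
\[
\frac{\W(A)}{2\pi}\geq c_0-\frac{\rho-1}{S_*},
\]
with equality only if $A$ is a disk.
\end{proposition}

\begin{proof}
We may assume that $D:=\rho^2-1>0$. Recall that $\W(A)\geq2k\pi-\D_k(A)$. Suppose that $\Gamma$, $\Delta$, $h$, $\ell$ satisfy condition (b) of Lemma \ref{compare}, with $\mu:=(h-\ell)/2>0$. We insert $\frac12(h^2+\ell^2)\rho(\Gamma)\leq\mu\rho(\Gamma)^2+(h^2+\ell^2)^2/(16\mu)$ into \eqref{signed} and obtain
\[
\frac{\W(A)}{2\pi}\geq C-\mu\Delta-\cR,\qquad C:=\ell+\frac{h^3-\ell^3}6-\frac{(h^2+\ell^2)^2}{16\mu}.
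\]
It therefore suffices to arrange that
\begin{equation}\label{margin}
\M:=C-\mu\Delta-\cR-c_0+\frac{\sqrt{1+D}-1}{S_*}>0.
\end{equation}
Let $\gamma$ be the standard parametrization, shifted so that $c:=c_1\geq0$. Then $\sum j|c_j|^2=1$ and $\sum j(j-1)|c_j|^2=D$, which implies $1-D\leq c^2\leq\rho^2$. In the intermediate ranges of $D$ we use the following parameters.

\begin{center}
\begin{tabular}{c|ccc|c|cc}
range of $D$&$\beta$&$h$&$\ell$&$C$&\multicolumn{2}{c}{lower bound for $10^5\M$}\\
&&&&&left end&right end\\\hline
$[0.07,\,0.12]$&$0.60$&$0.83$&$0.41$&$0.275224\ldots$&$24$&$13$\\
$[0.12,\,0.169]$&$0.65$&$0.76$&$0.40$&$0.273588\ldots$&$11$&$16$\\
$[0.169,\,0.4]$&$0.75$&$0.73$&$0.40$&$0.272309\ldots$&$9$&$137$
\end{tabular}
\end{center}

\step{one} Suppose that $D\geq0.4$. We use \eqref{signed} with $\Gamma=\gamma$, $h=0.55$, and $\ell=0.37$, which gives $\W(A)/2\pi\geq0.479287-0.2197\rho$. At $\rho=\sqrt{1.4}$ this exceeds the claimed bound by more than $3\cdot10^{-4}$. Since $0.2197<1/S_*$, the claim follows for all larger $\rho$.

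\step{two} Suppose that $0.169\leq D\leq0.4$. Take the third row of the table and $\Gamma=\beta\gamma+(1-\beta)ce^{iu}$. Then $|\Gamma'|\leq\rho$ and $\|\Gamma'\|^2-s(\Gamma)=\beta^2D$, and $\sum_{j\neq1}|c_j|^2\leq D/2$. So we may take
\[
\Delta=\beta^2D,\qquad\cR\leq\tfrac12(1-\beta)^2D\sqrt{1+D}.
\]
Here $\Delta\leq0.225$ and $s(\Gamma)=\beta^2+(1-\beta^2)c^2\geq0.825$. Thus $\rho_0>0.873$ and $e_0<0.129$, and (b) holds. The resulting lower bound for $\M$ is concave in $D$, and it is positive at both ends by the table.

\step{three} For $D\leq0.169$ we modify $\Gamma$ so that, in the elliptic mode, the displacement $\gamma-\Gamma$ is normal to the circle. Set
\[
\xi=c_3+\overline{c_{-1}},\qquad\eta=3c_3-\overline{c_{-1}},
\]
and let $\sum'$ denote summation over $j\neq\pm1,3$. Then $D=Y+Z$, where
\[
Y:=\tfrac32|\xi|^2,\qquad Z:=\tfrac12|\eta|^2+{\sum}'j(j-1)|c_j|^2.
\]
Since $3|c_3|^2-|c_{-1}|^2\leq\frac12|\eta|^2$, we have $c^2\geq1-Z$. Hence both $|\xi|$ and $|\xi|/c$ are at most $\sqrt{2D/3}$. For $0<\beta<1$, define
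\[
\Gamma=\beta\gamma+(1-\beta)e^{iu}(c+i\theta),\qquad\theta(u)=-\tfrac12\operatorname{Im}(\xi e^{2iu}),\qquad\kappa=(1-\beta)\sqrt{2D/3}.
\]
We claim that we may take
\begin{align}
\Delta&=\beta^2D+\frac\kappa{1-\kappa}\Big(\tfrac49\big(2\beta-\tfrac12\big)^2Y+2\beta^2Z\Big),\label{Delta}\\
\cR&\leq(1-\beta)^2\Big(\rho+\frac\kappa3\Big)\Big(\frac Y3+\frac{3Z}{11}\Big).\label{Rbound}
\end{align}

To prove \eqref{Delta}, write $\gamma'=ie^{iu}(c+V)$, where $\langle V\rangle=0$. Then
\[
\Gamma'=ie^{iu}(cw+U),\qquad w=1+\frac{(1-\beta)\theta'}c\geq1-\kappa,\qquad U=\beta V+i(1-\beta)\theta.
\]
As $\langle w\rangle=1$ and $\langle U\rangle=0$, the Cauchy--Schwarz inequality gives
\[
\rho(\Gamma)^2\leq\Big\langle\frac{|\Gamma'|^2}w\Big\rangle=c^2+\Big\langle\frac{|U|^2}w\Big\rangle\leq c^2+\frac{\|U\|^2}{1-\kappa}.
\]
For the curve $\Gamma$, the quantities $\xi$ and $\eta$ become $\beta\xi$ and $\tilde\eta=\beta\eta-(1-\beta)\xi$. Writing $b=\frac12|\tilde\eta|^2-\frac12\beta^2|\eta|^2$, we have
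\[
\|\Gamma'\|^2-s(\Gamma)=\beta^2D+b,\qquad\|\Gamma'\|^2=c^2+\|U\|^2+b.
\]
Therefore $s(\Gamma)=c^2+\|U\|^2-\beta^2D$, and $\rho(\Gamma)^2-s(\Gamma)\leq\beta^2D+\frac\kappa{1-\kappa}\|U\|^2$. Finally,
\[
\|U\|^2=\frac{\beta^2}2|\eta|^2+\frac12\Big|\big(2\beta-\tfrac12\big)\xi+\frac\beta2\eta\Big|^2+\beta^2{\sum}'j^2|c_j|^2.
\]
The inequalities $|x+y|^2\leq\frac43|x|^2+4|y|^2$ and $j^2\leq2j(j-1)$ now yield \eqref{Delta}.

To prove \eqref{Rbound}, note that $|\Gamma'|\leq\rho+\kappa$ and
\[
\|\gamma-\Gamma\|^2=(1-\beta)^2\Big(\tfrac12|\xi|^2+\tfrac18|\eta|^2+{\sum}'|c_j|^2\Big).
\]
So it is enough to show that $\sum'|c_j|^2\leq\frac3{11}\sum'j(j-1)|c_j|^2$. Let $t_j=|jc_j|$, and put
\[
H=\sum_{j\geq4}t_j^2+\sum_{j\leq-2}t_j^2,\qquad M=H+t_3^2+t_{-1}^2.
\]
For the indices occurring in $H$, we have $\frac3{11}(1-\frac1j)-\frac1{j^2}\geq\frac{25}{176}$. For $j=2$ this coefficient is $-\frac{20}{176}$. Thus we only need $t_2^2\leq\frac54H$.

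The first Fourier coefficient of the constant function $|\gamma'|^2$ vanishes, which gives $t_2(c-t_3)\leq\sqrt{HM}$. If $t_2^2>\frac54H$, it follows that $c\leq(1+\sqrt{4/5})\sqrt M$. But $D\geq\frac12t_2^2+\frac23M$, and so
\[
1\leq c^2+\tfrac12t_2^2+\tfrac13M\leq\tfrac32\Big(\big(1+\sqrt{4/5}\big)^2+\tfrac13\Big)D<5.89\,D<1.
\]
This contradiction proves \eqref{Rbound}. For later use, we also record that $\rho(\Gamma)\geq c$, and hence
\begin{equation}\label{sGamma}
s(\Gamma)\geq1-D-\Delta.
\end{equation}

\step{four} Suppose that $0.07\leq D\leq0.169$, and use the first two rows of the table. In the first row $\Delta<0.055$, and in the second $\Delta<0.091$. By \eqref{sGamma}, in both rows $\rho_0>0.85$ and $e_0<0.06$, so (b) holds. The lower bound for $\M$ given by \eqref{Delta} and \eqref{Rbound} is affine in $(Y,Z)$ for fixed $D$. It is thus enough to consider $(Y,Z)=(D,0)$ and $(Y,Z)=(0,D)$. In either case the bound is concave in $D$. The table lists the smaller of the two values at each end, and \eqref{margin} follows.

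\step{five} It remains to treat $x:=\sqrt D\leq\sqrt{0.07}$. Let $\mu_0=1-1/\sqrt2$, and choose
\[
\beta=\frac1{1+3\mu_0}=0.532288\ldots,\qquad h=1-\frac x2,\qquad\ell=\sqrt2-1.
\]
Then $\Delta\leq0.35D$, and \eqref{sGamma} gives $\rho_0^2\geq1-1.4D>h^2$ and $e_0<0.02$. So (b) holds. A computation shows that
\[
\mu=\mu_0-\frac x4,\qquad C=c_0-\frac{x^3}{48}-\frac{x^4}{256\mu},\qquad\frac{\mu\kappa}{1-\kappa}\leq\mu_0\kappa\leq0.11186\,x.
\]
Put $a=\frac49(2\beta-\frac12)^2=0.141665\ldots$. Since
\[
\mu_0\kappa\,(2\beta^2-a)<0.0126<(1-\beta)^2\big(\tfrac13-\tfrac3{11}\big),
\]
the worst case in \eqref{Delta} and \eqref{Rbound} is $Z=0$. We use $1+\frac{x^2}2-\frac{x^4}8\leq\rho\leq1+\frac{x^2}2$. The terms of order $x^2$ in $\M$ cancel, because
\[
\mu_0\beta^2+\frac{(1-\beta)^2}3=\frac1{5+\sqrt2}=\frac1{2S_*}.
\]
What remains is
\begin{align*}
\M&\geq\Big(\frac{\beta^2}4-\frac1{48}-0.11186\,a-\frac{(1-\beta)^3}9\sqrt{\frac23}\Big)x^3-\Big(\frac1{8S_*}+\frac{(1-\beta)^2}6+\frac1{256\mu}\Big)x^4\\
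&\geq(0.0248-0.0927\,x)\,x^3>0.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ minimize $\G$ among sets of area $\lambda=\pi S$, and let $A_1,\dots,A_N$ be the Jordan domains enclosed by its boundary curves. In the first four steps we assume that $S\geq3$. With $S':=\max\{S,8\}$, Lemma \ref{competitors} gives
\begin{equation}\label{upper}
\E(E)\leq\frac{2.21}{S'}.
\end{equation}

\step{one} We show that $\rho(A_i)\geq2.5/S'$ for every $i$. Suppose that $\rho:=\rho(A_i)<2.5/S'\leq5/16$.

If $E$ lies on the inner side of $\partial A_i$, let $E'=E\setminus A_i$. Then $\G(E')\leq e(\lambda)-2\pi\rho$ and $s(E')\geq S-\rho^2$. Dilating $E'$ back to area $\lambda$ shows that
\[
\G(E')\geq\Big(1-\frac{\rho^2}S\Big)^{3/2}e(\lambda)\geq e(\lambda)-\frac{3\rho^2}{2S}e(\lambda).
\]
Since $e(\lambda)\leq2.2\pi S$ by \eqref{upper}, we get $\rho\geq1/1.65$, a contradiction.

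Otherwise, let $E'=E\cup\overline{A_i}$ and $v=|E'\setminus E|\leq\pi\rho^2$. By \eqref{dual} and \eqref{sup} applied to $E'$,
\[
\G(E')\leq e(\lambda)-2\pi\rho+2v\sqrt{2S'+0.2}.
\]
Let $t^2=\lambda/|E'|$. By \eqref{interp},
\[
\G(E')-e(\lambda)\geq\G(E')-\G(tE')\geq2(1-t)\sqrt{1+t+t^2}\,|E'|\geq\sqrt3\,v.
\]
Hence $1\leq\rho\,(\sqrt{2S'+0.2}-\sqrt3/2)$. This is impossible for $\rho<2.5/S'$ and $S'\geq8$.

\step{two} Next we show that $N\leq2$, and that $\rho(A_i)>5/4$ for both curves if $N=2$. Choose $k$ with $1-k^2=1/S'^2$. Then $(1-k)S\leq0.502/S'$, and by \eqref{rstar},
\[
f_k(\rho)\geq0.989/S'\quad\text{for }\rho\geq5/4.
\]
On $[2.5/S',5/4]$ we have $f_k\geq f_1$, and $f_1$ attains its minimum over this interval at an endpoint. Therefore
\[
f_k(\rho)\geq1.78/S'\quad\text{for }2.5/S'\leq\rho\leq5/4.
\]
If the claim fails, Lemmas \ref{split} and \ref{dilation} give $S'\E(E)\geq1.78+0.989-0.502>2.21$. This contradicts \eqref{upper}.

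\step{three} In this step we prove that $E$ is connected. Let $A$ be a Jordan domain with $C^1$ boundary, $\rho=\rho(A)>5/4$, and $s=s(A)$. We claim that
\begin{equation}\label{twobounds}
\E(A)\geq0.2187-0.02\,s,\qquad\text{and}\qquad\E(A)\geq\frac{0.56}s\quad\text{if }s\geq6.8.
\end{equation}

Suppose first that $\rho\leq1.14\sqrt s$. Put $R=\sqrt s>1$ and $\hat\rho=\rho/R$. After rescaling, Proposition \ref{sharp} reads
\[
\E(A)\geq\hat\rho R-R^2+\Big(c_0-\frac{\hat\rho-1}{S_*}\Big)R^3.
\]
The right side is affine in $\hat\rho$, so we need only consider $\hat\rho=1$ and $\hat\rho=1.14$. After adding $0.02R^2$, the two cubics have minima $0.2221\ldots$ and $0.2198\ldots$ over $R\geq1$. Without that addition, both exceed $0.29$ for $R^2\geq6.8$. This proves \eqref{twobounds} in this case.

Suppose now that $\rho>1.14\sqrt s$, so that $1-\alpha^2\geq0.4079$ in Lemma \ref{smoothing}. By Lemma \ref{split}, the first bound follows from $J_{0.98}(A)\geq0.2187$. For $\rho\leq3/2$, this holds because $f_{0.98}(\rho)\geq f_{0.98}(3/2)>0.226$. For $\rho\geq3/2$ we must bound
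\[
\Psi:=0.0396\,\rho+\frac{0.23059}\rho\big(1+0.4079\,m(q)\big)
\]
from below. If $\rho\leq2.6$, then $m(q)=1.2\rho^2/(\rho^2+3.8416)$, and
\[
\Psi\geq2\sqrt{0.0396\cdot0.23059}+\frac{0.1128\,\rho}{\rho^2+3.8416}\geq0.1911+0.0276.
\]
If $\rho\geq2.6$, then $m(q)\geq0.765$ and $\Psi\geq0.1911\sqrt{1.312}>0.2187$.

For the second bound, take $1-k^2=1.3/s^2$. Since $s\geq6.8$, we have $\rho>2.9$ and $m(q)>0.8$. Lemma \ref{smoothing} and the arithmetic--geometric mean inequality give
\[
J_k(A)\geq\min\Big\{\frac14,\ k^2\sqrt{1.3(1-k^2)}\Big\}\geq\frac{1.26}s.
\]
As $(1-k)s\leq0.66/s$, the proof of \eqref{twobounds} is complete.

Let $s_0=6.84\ldots$ be the larger solution of $0.2187-0.02s=0.56/s$. Define $\Xi(s)$ to be the left side for $s\leq s_0$ and the right side for $s\geq s_0$. Then $\Xi$ is convex. If $E$ were disconnected, step two would make it a union of two such domains $A_1$, $A_2$. By Theorem \ref{known}(ii),
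\[
\E(E)\geq\E(A_1)+\E(A_2)\geq2\,\Xi(S/2)\geq\frac{2.219}{S'}.
\]
This contradicts \eqref{upper}.

\step{four} Now suppose that $E=A\setminus\overline B$, where $A$ and $B$ are Jordan domains with $\overline B\subset A$. We show that $S>7.7$ and that $E$ is a specific concentric annulus.

Let $\bar S=\max\{S,7.7\}$. We first choose $k$ so that the radii $r_\pm$ of $R_{\bar S,k}$ satisfy
\begin{equation}\label{stationary}
\frac{f_k'(r_-)}{r_-}+\frac{f_k'(r_+)}{r_+}=0,\quad\text{that is,}\quad1-k^2=\frac{r_+d(r_-)^2+r_-d(r_+)^2}{r_++r_-}.
\end{equation}
For $k=0.95$ the last quotient is decreasing in $\bar S$, and at $\bar S=7.7$ it equals $0.0953\ldots<1-k^2$. For $k=\min\{1,\sqrt{\bar S/8}\}$ it exceeds $1-k^2$. Indeed, if this $k$ is less than $1$, the quotient is at least $\frac12(\sqrt2-1)^2k^2>0.08$, while $1-k^2<0.04$. So there is a solution $k\in(0.95,1)$ with $\bar S\geq8k^2$, and we fix one.

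When $\bar S=7.7$, the quotient at $k=0.951$ is $0.0961\ldots>1-k^2$, and we take $k\in(0.95,0.951)$. In that case $1.43<r_-<1.436$ and $r_+>3.12$. Lemmas \ref{split} and \ref{dilation} then give
\begin{equation}\label{base}
\E(R_{7.7,k})\geq f_{0.95}(1.436)+f_{0.95}(3.12)-0.385>0.279>c_0.
\end{equation}

Write $f=f_k$. By \eqref{rstar} and \eqref{stationary}, $r_*>1.6$ and $r_-<r_*<r_+$. Let $g(\sigma):=f(\max\{r_*,\sqrt\sigma\})$. Since $f'(\rho)\leq\frac1{4r_*^2}-\frac{k^4}{4\rho^2}$ for $\rho\geq r_*$, we have
\[
0\leq g'\leq\frac1{12\sqrt3\,k^2r_*^3}\leq L:=\frac{0.054}{r_*^3}<1-k.
\]
Put $\rho=\rho(B)$ and $s=s(B)$. By Lemma \ref{dilation} and the isoperimetric inequality,
\begin{equation}\label{outer}
J_k(A)\geq f(\rho(A))\geq g(S+s).
\end{equation}
With $t:=\min\{\rho,\max\{\sqrt s,r_*\}\}\geq5/4$, we claim that
\begin{equation}\label{inner}
J_k(B)\geq f(t)+L(t^2-s),\quad\text{with strict inequality unless }s=\rho^2.
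\end{equation}
There are three cases.
\begin{itemize}
\item If $\rho\leq r_*$, then $t=\rho$. The coefficient in Lemma \ref{dilation} is at least $\min\{0.1/r_*^3,\rho/32\}>L$.
\item If $\sqrt s\geq r_*$, then $t=\sqrt s$, and $f$ is strictly increasing beyond $r_*$.
\item If $\sqrt s<r_*<\rho$, then $t=r_*$, and Lemma \ref{dilation} gives $J_k(B)\geq f(\rho)+\frac{0.1}\rho(1-s/r_*^2)$. This suffices for $\rho\leq1.8r_*$. For larger $\rho$, we use $d(r)\leq1/(2r)$ on $[r_*,\infty)$ to get
\[
f(\rho)-f(r_*)\geq\int_{r_*}^{1.8r_*}\Big(\frac1{4r_*^2}-\frac1{4r^2}\Big)dr>\frac{0.088}{r_*}>Lr_*^2.
\]
\end{itemize}

Consider $\Phi(r):=f(r)+g(\bar S+r^2)$ on $[5/4,\infty)$. Its derivative is
\[
\Phi'(r)=f'(r)+\frac r{\sqrt{\bar S+r^2}}\Big(f'\big(\sqrt{\bar S+r^2}\big)\Big)_+.
\]
This is strictly increasing, and it vanishes at $r_-$ by \eqref{stationary}. So $\Phi$ has a strict minimum at $r_-$. Combining Lemma \ref{split} with \eqref{outer} and \eqref{inner}, we obtain
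\[
\E(E)\geq\Phi(t)-L(\bar S-S)-(1-k)S\geq\Phi(r_-)-(1-k)\bar S=\E(R_{\bar S,k}).
\]
If $S\leq7.7$, this and \eqref{base} contradict $\E(E)\leq c_0$. Thus $S=\bar S>7.7$, and by minimality equality holds throughout. It follows that $B$ is a disk of radius $r_-$, and then from \eqref{outer} that $A$ is a disk of radius $r_+$.

Let $A$ be centered at $0$ and $B$ at $x_0$. We test \eqref{dual} with $\phi=\min\{\phi_+,\phi_-(\cdot-x_0)\}$, where $\phi_\pm$ are given by \eqref{phipm}. Pointwise almost everywhere,
\[
|\phi-2k\one_E|\leq|\phi_+-2k\one_A|+|\phi_-(\cdot-x_0)-2k\one_{B^c}|,
\]
and the inequality is strict on $E\cap\{|x|>z\}\cap\{|x-x_0|<z\}$. Suppose that $x_0\neq0$. Since $|x_0|<r_+-r_-<2z$, the circles $\partial B(0,z)$ and $\partial B(x_0,z)$ cross. They do so inside $E$, because $r_-<z<r_+$. The above set then has positive area, and \eqref{phipm2} gives $\E(E)>\E(R_{S,k})$. Hence $x_0=0$ and $E=R_{S,k}$.

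\step{five} We prove (i) and (ii). If $S=S_*$, then $E$ is a Jordan domain by the previous steps, and Proposition \ref{sharp} shows that it is a disk. For $\lambda<\lambda_*$, the energy in \eqref{problem} is a convex combination of the perimeter and the energy at $\lambda_*$. So the disk is again the only minimizer. Together with steps two to four, this also proves the first two assertions of the theorem for all $\lambda$.

To see that the disk is unstable for $S>S_*$, consider for small $\eps>0$ the disjoint half-lines
\[
(\eps\cos\vartheta,0)+(r-r_0)(\cos\vartheta,\sin\vartheta),\qquad r>r_0(\vartheta):=\eps\sin^2\vartheta.
\]
They cover the plane up to a segment, with area element $r\,dr\,d\vartheta$. Let
\[
E_\eps=\{r_0<r<r_1\},\qquad r_1(\vartheta)=1-\frac3{4\sqrt2}\,\eps\cos2\vartheta.
\]
We move its mass along the half-lines onto $\{r_1<r<(2r_1^2-r_0^2)^{1/2}\}$. Then
\begin{align*}
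s(E_\eps)&=\langle r_1^2-r_0^2\rangle=1-\tfrac{15}{64}\eps^2,\\
\rho(E_\eps)&=\Big\langle\sqrt{r_1^2+\big(r_1'-\tfrac32\eps\sin2\vartheta\big)^2}\Big\rangle=1+\tfrac9{32}(3-2\sqrt2)\eps^2+O(\eps^3),\\
\frac{\W(E_\eps)}{2\pi}&\leq\tfrac13\big\langle r_0^3+(2r_1^2-r_0^2)^{3/2}-2r_1^3\big\rangle=c_0+\Big(\tfrac{27}{64}c_0-\tfrac{3\sqrt2}{16}\Big)\eps^2+O(\eps^3).
\end{align*}
Let $\tilde E_\eps$ be the dilate of $E_\eps$ with area $\pi S$. Since $123-72\sqrt2=S_*(66-42\sqrt2)$, these expansions give
\[
\frac{\G(\tilde E_\eps)-\G(B(0,\sqrt S))}{2\pi\sqrt S}\leq\frac{66-42\sqrt2}{128}\,(S_*-S)\,\eps^2+O(\eps^3).
\]
The right side is negative for small $\eps$ when $S>S_*$, and $\tilde E_\eps$ converges smoothly to the disk. This proves (i). If $\lambda_*<\lambda\leq24$, then $S<7.7$. So $E$ is simply connected and is not a disk, which proves (ii).

\step{six} Finally, let $\lambda\geq400$, and suppose that $E$ is a Jordan domain. By \eqref{upper},
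\begin{equation}\label{small}
\G(E)-2|E|<0.1091.
\end{equation}
Let $\delta=\dist(\cdot,\partial E)$. We test \eqref{dual} with the function equal to $1+\delta$ in $E$ and to $(1-\delta)_+$ outside. By Theorem \ref{known}(iv), $\G(E)-2|E|\geq\int_E(\delta-1)_+$. This integral is at least $\pi/24>0.13$ if $E$ contains a disk of radius $3/2$. So the inradius of $E$ is less than $3/2$.

By Lemma \ref{chord}, $\partial E$ contains an arc of length $l\in[6.5,13]$ whose chord has length at most $3$. Parametrize this arc by arclength as $\gamma\colon[0,l]\to\RR^2$, and let $\gamma_0$ be the affine map with the same endpoints. Define $\Gamma$ by replacing the arc with $(1-t)\gamma+t\gamma_0$, where $0<t<1$. This shortens the curve by at least $t(l-3)$ and does not increase its speed. Moreover, $\int_0^l|\gamma-\gamma_0|^2\leq l^3/\pi^2$ by Wirtinger's inequality. Lemma \ref{compare}(i) with $k=1$ and $t=\pi^2(l-3)/(2l^3)$ gives
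\[
\G(E)-2|E|\geq P(E)-\D_1(E)\geq t(l-3)-\frac{t^2l^3}{\pi^2}=\frac{\pi^2(l-3)^2}{4l^3}>0.11.
\]
This contradicts \eqref{small}, and (iii) follows.
\end{proof}

We close with two consequences. The second is the binding inequality of \cite[Remark 3.3]{NTV}, in the plane and for $p=1$.

\begin{corollary}\label{cor}\
\begin{enumerate}[(i)]
\item If $E\subset\RR^2$ has finite perimeter and finite positive area, and $B$ is a disk of the same area, then
\[
\W(B)-\W(E)\leq\frac{2|E|}{\pi(5+\sqrt2)}\big(P(E)-P(B)\big).
\]
The constant is optimal, and equality holds only for disks.
\item For all $0<M'<M$, we have $e(M)<e(M')+e(M-M')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{main}(i) after scaling. If (ii) failed, two minimizers of areas $M'$ and $M-M'$, placed far apart, would form a disconnected minimizer by Theorem \ref{known}(ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{compare} in Case (b)}\label{app:loops}

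The hypotheses persist if $\Gamma$ is perturbed slightly in $W^{1,\infty}$ and $\Delta$ is increased slightly. So we may assume that $\Gamma$ is a polygon in general position. Erasing loops one at a time, we write it as a sum of simple closed polygons, whose lengths and winding numbers add up to those of $\Gamma$. Let the longest one enclose the domain $K$. Let the others enclose domains $K_i$, and put $e_i=\rho(K_i)$ and $\bar e=\sum e_i$. Then $\rho(\Gamma)=\rho(K)+\bar e$.

By the isoperimetric inequality,
\[
s(\Gamma)\leq\rho(K)^2+\sum e_i^2\leq\min\big\{\rho(K)\rho(\Gamma),\ \rho(K)^2+\bar e^2\big\}.
\]
The first bound gives $\bar e\leq\Delta/\rho(\Gamma)\leq\Delta/\sqrt{s(\Gamma)}$. The second then gives $\rho(K)\geq\rho_0>h$ and $\bar e\leq\Delta/(2\rho(K))\leq e_0$. Since $\bar e^2<s(\Gamma)$, the curve $\partial K$ is traversed counterclockwise.

Define $\phi$ by \eqref{phiK}, where $\delta$ is the distance to the whole of $\Gamma$. The integral in \eqref{sweep} is
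\[
\int|\phi-2k\one_K|+\int(N_\Gamma-\one_K)(2k-2\phi).
\]
Order the small loops so that each touches $\partial K$ or an earlier loop. By Theorem \ref{known}(iv), the $t$-neighborhood of $\partial K_i$ has area at most $\pi e_i^2+2\pi e_it+\pi t^2$. It contains the disk of radius $t$ about the touching point, which has already been counted. Therefore
\[
\frac1{2\pi}\int|\phi-2k\one_K|\leq\frac{h^2+\ell^2}2\rho(K)-\frac{h^3-\ell^3}6+\frac{\bar eh^2+\bar e^2h}2.
\]
Next, $|2k-2\phi|\leq h-\ell+2\delta$. By the Brunn--Minkowski inequality, $|K_i\cap\{\delta>t\}|\leq\pi(e_i-t)_+^2$, so that $\int_{K_i}\delta\leq\pi e_i^3/3$. Hence
\[
\frac1{2\pi}\int(N_\Gamma-\one_K)(2k-2\phi)\leq\frac{\bar e^2(h-\ell)}2+\frac{\bar e^3}3.
\]
The terms involving $\bar e$ add up to at most
\[
\frac{\bar e}2\big(h^2+\bar e(2h-\ell+\bar e)\big)\leq\frac{h^2+\ell^2}2\,\bar e.
\]
This proves \eqref{signed}.\qed

\section{Proof of Lemma \ref{chord}}\label{app:chord}

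Call a closed arc of $\partial A$ \emph{admissible} if it has length at least $l_0$, and its endpoints are distinct and are both nearest boundary points to one point of $A$. These endpoints are then at distance at most $2r$. The center of a largest inscribed disk has at least two nearest points, so admissible arcs exist. By compactness there is a shortest one, $\sigma$, with endpoints $p$, $q$ nearest to $z\in A$. Suppose that $\sigma$ is longer than $2l_0$. Then $z$ has no other nearest point on $\sigma$, since such a point would cut off a shorter admissible arc.

Let $U$ be the closed region bounded by $\sigma$ and the segments $[p,z]$ and $[q,z]$. We claim that all nearest points of any $x\in U\setminus\{z\}$ lie on $\sigma$. If $y\notin\sigma$ were one, the segment $[x,y]$ would meet $[p,z]\cup[q,z]$ at a point which also has $y$ as a nearest point. The points of $[p,z)$ and $[q,z)$ have only $p$ and $q$, respectively, as nearest points. So the meeting point is $z$. But then $z$ lies strictly between $x$ and $y$, and so has a unique nearest point. This is false, and the claim follows.

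Now join $[p,z]$ to $[q,z]$ in $U$ by a small circular arc centered at $z$. The nearest points of each of its points lie on $\sigma$, close to $p$ or to $q$. By connectedness, some point $x\neq z$ of this arc has one nearest point close to $p$ and another close to $q$. They bound an admissible subarc of $\sigma$, so by minimality they are $p$ and $q$. Thus $x$ and $z$ both lie on the normal line at $p$ and are both equidistant from $p$ and $q$. This forces $x=z$, a contradiction.\qed

\end{document}
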